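\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\tO}{\tilde O}
\newcommand{\one}{\mathbf 1}

\title{On random metric spaces and the volume of the metric polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ labelled points, the metrics on them of diameter at most $2$ form a convex polytope $\M_n$. Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} showed that $\ln\vol(\M_n)$ has order $n^{3/2}$, and that a uniformly random point of $\M_n$ has, with high probability, no distance below $1-n^{-c}$. In this paper, we determine both quantities asymptotically. We prove that $\ln\vol(\M_n)=c_\star n^{3/2}+O(n^{5/4+o(1)})$, where $c_\star$ is the value of an explicit one-dimensional variational problem. We also prove that the minimum distance is $1-(\sqrt{3/2}+o(1))\sqrt{(\ln n)/n}$ with high probability. The proofs use maximum entropy and rigidity, as Gangopadhyay and Narayanan \cite{GN} did for hive polytopes.
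\end{abstract}

\tableofcontents

\section{Introduction}

A metric on a finite set is a solution of a system of linear inequalities. Once the diameter is bounded, Lebesgue measure therefore gives a natural notion of a random metric space. Any choice of distances from $[1,2]$ is a metric, and it was shown in \cite{KMPS} that a typical metric of diameter at most $2$ is nearly of this form. Metrics with integer distances were counted in \cite{MT,BW,KMPS}.

The results of \cite{KMPS} leave two questions open. Does $n^{-3/2}$ times the logarithm of the volume converge, and to what? How far below $1$ is the smallest distance? In this paper, we answer both. The answers are governed by the distances that lie within about $n^{-1/2}$ of $1$, which we call the boundary layer.

\subsection{The metric polytope}

Let $E$ be the set of the $N=\binom n2$ pairs from $[n]$, which we call edges. Throughout, $\eps=n^{-1/2}$.

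\begin{definition}[Metric polytope]
Let $\M_n$ be the set of $d\in[0,2]^E$ such that $d_{ij}\le d_{ik}+d_{kj}$ for all distinct $i,j,k$.
\end{definition}

\begin{definition}[Depth and gap]
The depth of an edge $e$ is $y_e=(1-d_e)/\eps$. The gap of the edge $ij$ is
\[
g_{ij}(y)=\max\Big\{0,\ \max_{k\ne i,j}(y_{ik}+y_{kj})\Big\}.
\]
We write $g^m_{ij}$ for the same maximum with $k=m$ omitted, and we set $G(y)=\eps\sum_{e}g_e(y)$.
\end{definition}

A nonnegative vector $d$ lies in $\M_n$ exactly when $d_e\le 2-\eps g_e$ for every $e$.

\begin{definition}[Profile]
A profile of width $A$ is a measurable function $\rho:\R\to[0,1]$ that equals $1$ on $(-\infty,-A)$ and $0$ on $(A,\infty)$. With $\eta(s)=s-s\ln s$, define
\[
R(z)=\int_z^\infty\rho(y)\,dy,\qquad
\Lambda(t)=\iint_{y+y'>t}\rho(y)\rho(y')\,dy\,dy'\quad(t\ge0),
\]
\[
\cS(\rho)=\int_\R\big(\eta(\rho(y))-\one_{y<0}\big)\,dy,\qquad
\cG(\rho)=\int_0^\infty\big(1-e^{-\Lambda(t)}\big)\,dt.
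\]
\end{definition}

If the depths are independent with density close to $\eps\rho$, then $\eps\cS(\rho)$ approximates the entropy of one distance, and $\cG(\rho)$ approximates the mean gap.

We write $\ent$ for differential entropy. The notation $\tO(\cdot)$ hides a fixed power of $\ln n$. The letters $K$ and $\gamma$ denote positive absolute constants, and $n$ is always assumed to be large.

\subsection{Earlier bounds}

The following theorem appeared in \cite{KMPS}. We are not aware of a later improvement, and our proofs do not rely on it.

\begin{theorem}[Kozma--Meyerovitch--Peled--Samotij]
There are constants $C,c>0$ such that
\[
\big(\tfrac16-o(1)\big)n^{3/2}\le\ln\vol(\M_n)\le Cn^{3/2},
\]
and such that a uniformly random $d\in\M_n$ satisfies $\min_e d_e\ge1-n^{-c}$ with probability tending to $1$.
\end{theorem}

\subsection{Main results of this paper}

Set
\[
c_\star=\frac12\sup_\rho\big(\cS(\rho)-\cG(\rho)\big),
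\]
where $\rho$ ranges over profiles of all finite widths. We show in Section~\ref{sec:const} that $0.29<c_\star\le\sqrt{\ln2}$. Our first result identifies the volume.

\begin{theorem}\label{thm:vol}
We have $\ln\vol(\M_n)=c_\star n^{3/2}+\tO(n^{5/4})$.
\end{theorem}

Our second result locates the minimum distance.

\begin{theorem}\label{thm:min}
If $d$ is uniformly distributed in $\M_n$, then
\[
\sqrt{\frac n{\ln n}}\,\Big(1-\min_e d_e\Big)\longrightarrow\sqrt{\frac32}\qquad\text{in probability.}
\]
\end{theorem}

\begin{corollary}\label{cor:int}
If $M/\sqrt n\to\infty$, then the number of metrics on $[n]$ with all distances in $\{1,\dots,M\}$ is $(M/2)^N\exp\big((c_\star+o(1))n^{3/2}\big)$.
\end{corollary}

In combining maximum entropy with log-concavity, the scheme of proof resembles that of Gangopadhyay and Narayanan \cite{GN}. To find the volume of a hive polytope, they take a density whose integral can be computed, tune its parameters to the data, and compare entropies. They then confine the problem to a small box by rigidity, and use log-concavity to move within it. They also allow a weight of the wrong sign, which the inequalities of the polytope keep under control.

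Each of these steps has a counterpart below. Their Gaussian density with three parameters is analogous to a product density whose parameter is a profile, and the weight of the wrong sign is $e^{G/4}$. There are two differences. Rigidity is not available from elsewhere, so we have to derive it. Also, $G$ couples the edges, so we compare entropies through the triangular map of Knothe \cite{Kn}, in the manner of \cite{Ta,CE}. The principle that log-concavity can make a product approximation accurate is developed by Lacker, Mukherjee and Yeung \cite{LMY} for strongly log-concave densities. Our density is neither smooth nor strongly log-concave.

\subsection{Broad dependency map of lemmas and theorems}

\[
\begin{array}{ccccc}
\text{Lemmas \ref{lem:var} and \ref{lem:ent}}&\longrightarrow&\text{Theorem \ref{thm:int} (the integral)}&&\\
&&\downarrow&&\\
\text{Lemma \ref{lem:cond} (conditional laws)}&\longrightarrow&\text{Lemma \ref{lem:rig} (rigidity)}&\longrightarrow&\text{Theorem \ref{thm:vol}}\\
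&&\downarrow&&\\
&&\text{Lemma \ref{lem:star} (single vertices)}&\longrightarrow&\text{Theorem \ref{thm:min}}
\end{array}
\]

\paragraph{Organisation of this paper.}
\begin{enumerate}
\item Section~\ref{sec:int} evaluates an integral over the boundary layer by comparison with a tuned product density.
\item Section~\ref{sec:vol} relates this integral to the part of $\M_n$ inside a box, and proves that the box contains almost all of the volume.
\item Section~\ref{sec:min} controls the depths at every vertex and deduces Theorem~\ref{thm:min}.
\item Section~\ref{sec:const} gives numerical bounds on $c_\star$.
\end{enumerate}

\section{A boundary layer integral}\label{sec:int}

Let $1\le A\le4\ln^2n$ and $J=[-\sqrt n,A]$. Call an edge \emph{short} if $y_e>-A$ and \emph{long} otherwise, and put $\bar y_e=\max(y_e,-A)$. For $y\in J^E$, a two-step path containing a long edge has total depth at most $0$. Hence
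\begin{equation}\label{eq:trunc}
g_e(y)=g_e(\bar y)\in[0,2A].
\end{equation}
For $\kappa\in\{\frac34,1\}$, define
\[
Z(\kappa)=\eps^N\int_{J^E}e^{-\kappa G(y)}\,dy,\qquad
\Phi_A(\kappa)=\sup_{\rho\text{ of width }A}\big(\cS(\rho)-\kappa\cG(\rho)\big).
\]
Note that $\Phi_A(1)$ increases to $2c_\star$ as $A\to\infty$.

\begin{theorem}\label{thm:int}
Uniformly in $A$, we have $\ln Z(\kappa)=\frac12\Phi_A(\kappa)\,n^{3/2}+\tO(n^{5/4})$.
\end{theorem}

We first find the profile to which the reference density will be tuned.

\begin{lemma}\label{lem:var}
Let $q>0$ solve $2\kappa(1-e^{-q^2})=1$. Then $0\le\Phi_A(\kappa)\le2q$. The supremum is attained by a profile that satisfies
\begin{equation}\label{eq:EL}
\rho(y)=e^{-\kappa U(y)}\quad(y\le A),\qquad U(y)=2\int_0^\infty e^{-\Lambda(t)}R(t-y)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The profile $\one_{y<0}$ has value $0$. For the upper bound, take any profile and choose $a$ with $R(a)=q$. Write $a=a_+-a_-$. We use $\eta\le1$ on $(-\infty,a)$. On $(a,\infty)$ we use $\eta(s)\le sx+e^{-x}$ with $x=(y-a)/(2q)$. This gives
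\[
\cS(\rho)\le a+\frac1{2q}\int_a^\infty R+2q\le a_++\frac1{2q}\int_{|a|}^\infty R+2q,
\]
since $R\le q$ on $[a,|a|]$.

If $0\le t\le2a$, then $\Lambda(t)\ge q^2$, so $\kappa(1-e^{-\Lambda(t)})\ge\frac12$. If $t\ge2a_+$, then $\Lambda(t)\ge qR(t-a)$ and $R(t-a)\le q$. Concavity of $1-e^{-x}$ then gives $\kappa(1-e^{-\Lambda(t)})\ge R(t-a)/(2q)$. Hence
\[
\kappa\cG(\rho)\ge a_++\frac1{2q}\int_{|a|}^\infty R,
\]
and $\cS-\kappa\cG\le2q$.

The profiles of width $A$ form a weakly compact convex subset of $L^2[-A,A]$. The functional $\cS$ is concave and continuous, so it is weakly upper semicontinuous. Each $\Lambda(t)$ is the quadratic form of a Hilbert--Schmidt kernel, so $\cG$ is weakly continuous by dominated convergence. Thus a maximiser $\rho$ exists.

For any other profile $\sigma$ of width $A$,
\[
\cG(\rho+\theta(\sigma-\rho))=\cG(\rho)+\theta\int U(\sigma-\rho)+O(\theta^2).
\]
Since $\cS$ is concave, $\rho$ also maximises $\cS(\sigma)-\kappa\int U\sigma$. As $U\ge0$, pointwise maximisation gives $\rho=e^{-\kappa U}$ almost everywhere on $[-A,A]$, and we take this version. Finally, $U=0$ on $(-\infty,-A]$.
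\end{proof}

We record that, for $-A\le y\le A$,
\begin{equation}\label{eq:Uprime}
U'(y)=2\int_{-y}^Ae^{-\Lambda(y+y')}\rho(y')\,dy'\in[0,4A].
\end{equation}

\subsection{Maximum entropy formulation}

Among all densities $p$, the one proportional to $e^{-F}$ maximises $\ent(p)-\E_pF$, and the maximum is $\ln\int e^{-F}$. The next lemma bounds how far a product density can fall short of this maximum. Its proof is the standard transport argument of \cite{Kn,Ta,CE}.

\begin{lemma}\label{lem:ent}
Let $\mu=e^{-V}$ be a probability density on a compact interval $J$, with $V$ Lipschitz, and let $F:J^m\to\R$ be continuous. Let $X$ have law $\mu^{\otimes m}$. There is a random vector $Y\in J^m$, which is a function of $X$, such that
\[
-\E F(X)\ \le\ \ln\int_{J^m}e^{-F}-m\,\ent(\mu)\ \le\ \E\Big[\sum_{e=1}^mV'(X_e)(Y_e-X_e)-F(Y)\Big].
\]
\end{lemma}

\begin{proof}
The first inequality is Jensen's. For the second, let $p=e^{-F}/Z$ be the normalised density. Define $T_1,\dots,T_m$ recursively as follows. Consider the law under $p$ of the $e$th coordinate, given that the earlier coordinates are $T_1(x),\dots,T_{e-1}(x)$. Let $T_e(x)$ be its quantile of order $\int_{u\le x_e}\mu(u)\,du$.

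As a function of $x_e$, each $T_e$ is an increasing $C^1$ bijection of $J$, and
\[
\prod_e\partial_eT_e(x)=\frac{\prod_e\mu(x_e)}{p(T(x))}.
\]
Put $Y=T(X)$. Taking logarithms and expectations gives
\[
\ln Z=m\,\ent(\mu)-\E F(Y)+\sum_e\E\ln\partial_eT_e(X).
\]
Now use $\ln u\le u-1$ and integrate by parts in $x_e$. There is no boundary term, because $T_e$ fixes the endpoints of $J$. We obtain $\E\ln\partial_eT_e\le\E[V'(X_e)(Y_e-X_e)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $\rho$ be the maximiser from Lemma~\ref{lem:var}. Let the $X_e$ be independent with density $\mu=\eps\rho/z$ on $J$, where
\[
z=1+\eps\Big(\int_{-A}^A\rho-A\Big)=1+\tO(\eps).
\]

\emph{Step 1: the lower bound.} We have
\[
\ent(\mu)+\ln\eps=\ln z-\frac\eps z\int\rho\ln\rho=\eps\cS(\rho)+\tO(\eps^2).
\]
The two-step paths from $i$ to $j$ are independent. Hence, for $t\ge0$,
\begin{equation}\label{eq:gaplaw}
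\Pr[g_{ij}(X)\le t]=\big(1-\eps^2\Lambda(t)/z^2\big)^{n-2}=e^{-\Lambda(t)}+\tO(\eps).
\end{equation}
It follows that $\E G(X)=N\eps\,\cG(\rho)+\tO(n)$, and so
\begin{equation}\label{eq:value}
N(\ent(\mu)+\ln\eps)-\kappa\E G(X)=\tfrac12\Phi_A(\kappa)n^{3/2}+\tO(n).
\end{equation}
The first inequality of Lemma~\ref{lem:ent}, with $F=\kappa G$, gives the lower bound.

\emph{Step 2: linearisation.} Define the load of an edge by
\[
L_{ij}=\eps\sum_{k\ne i,j}\one\{X_{ij}+X_{ik}>g^i_{jk}(X)\}+\eps\sum_{k\ne i,j}\one\{X_{ij}+X_{jk}>g^j_{ik}(X)\}.
\]
Almost surely, each positive gap of $X$ is attained by a unique path, and $L_e/\eps$ counts the paths of this kind that use $e$.

Let $Y$ be given by Lemma~\ref{lem:ent}. Bound each gap of $\bar Y$ from below by the depth of that same path, or by $0$ if the gap of $X$ vanishes. By \eqref{eq:trunc},
\[
G(Y)=G(\bar Y)\ge G(X)+\sum_eL_e(\bar Y_e-X_e).
\]
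By \eqref{eq:EL}, $V'=\kappa U'$. Also $U'(X_e)Y_e\le U'(X_e)\bar Y_e$, since $U'\ge0$. Both $L_e$ and $U'(X_e)$ vanish unless $X_e>-A$, and in that case $|\bar Y_e-X_e|\le2A$. Therefore
\[
\sum_eV'(X_e)(Y_e-X_e)-\kappa G(Y)\le-\kappa G(X)+2A\sum_e|L_e-U'(X_e)|.
\]
By Lemma~\ref{lem:ent} and \eqref{eq:value}, it remains to prove that
\begin{equation}\label{eq:load}
\E|L_e-U'(X_e)|=\tO(\eps^{3/2}).
\end{equation}

\emph{Step 3: the load concentrates.} Condition on $X_{ij}=y\in(-A,A]$, and let $\xi_k$ be the $k$th indicator in the first sum defining $L_{ij}$. The gap $g^i_{jk}$ is independent of the edges at $i$, and it obeys the estimate \eqref{eq:gaplaw}. Hence \eqref{eq:Uprime} gives
\[
\E\xi_k=\eps\big(\tfrac12U'(y)+\tO(\eps)\big).
\]

Now let $k\ne l$ and $t,t'>0$. For $m\notin\{i,j,k,l\}$, consider the event that $X_{jm}+X_{mk}\ge t$ or $X_{jm}+X_{ml}\ge t'$. These events are independent. Each has probability $\eps^2(\Lambda(t)+\Lambda(t'))+\tO(\eps^3)$, because both inequalities together require three short edges. The two remaining paths, $j,l,k$ and $j,k,l$, have positive depth with probability $\tO(\eps^2)$. Thus
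\[
\Pr[g^i_{jk}<t,\ g^i_{jl}<t']=e^{-\Lambda(t)-\Lambda(t')}+\tO(\eps).
\]
Integrating over $X_{ik}$ and $X_{il}$ gives $\E\xi_k\xi_l=\eps^2\big(\frac14U'(y)^2+\tO(\eps)\big)$. It follows that
\[
\E\Big(\eps\sum_k\xi_k-\tfrac12U'(y)\Big)^2=\tO(\eps).
\]
The second sum in $L_{ij}$ is treated in the same way. Since $\Pr[X_{ij}>-A]=\tO(\eps)$, we obtain \eqref{eq:load}.
\end{proof}

\section{Bounds on the volume of the metric polytope}\label{sec:vol}

We shall use two classical facts; see \cite{Pr}.

\begin{theorem}[Brunn--Minkowski, Pr\'ekopa]\label{thm:BM}
For convex bodies $P,Q$ and $0\le\theta\le1$,
\[
\vol((1-\theta)P+\theta Q)\ge\vol(P)^{1-\theta}\vol(Q)^\theta.
\]
Each coordinate of a uniformly random point of a convex body has a log-concave density.
\end{theorem}

\begin{definition}[Rigidity box]
For $0\le a\le\sqrt n$, let $\M_n(a)=\{d\in\M_n:\ y_e\le a\text{ for all }e\}$.
\end{definition}

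Thus $\M_n(0)=[1,2]^E$ and $\M_n(\sqrt n)=\M_n$. From now on, $\ln^2n\le A\le4\ln^2n$. We write $\p$ and $\E$ for probability and expectation under the uniform measure on $\M_n(A)$.

Inside the box, a short edge automatically satisfies $d_e\le2-\eps g_e$. Given $\bar y$, each long edge ranges freely over $[1+A\eps,\,2-\eps g_e]$. Put $\eps'=\eps/(1-A\eps)$, and let $\omega$ be $\eps$ times Lebesgue measure on $(-A,A]$ together with an atom of mass $1-A\eps$ at $-A$. Integrating out the long edges gives
\begin{equation}\label{eq:w}
\vol\,\M_n(A)=\int w\,d\omega^{\otimes E},\qquad w(\bar y)=\prod_{e\text{ long}}(1-\eps'g_e).
\end{equation}
The law of $\bar y$ under $\p$ is proportional to $w\,d\omega^{\otimes E}$. Note also that $Z(\kappa)=\int e^{-\kappa G}d\omega^{\otimes E}$.

\begin{lemma}\label{lem:cond}
Condition on $\bar y_f$ for all $f\ne ij$. On $(-A,A]$, the variable $y_{ij}$ has density $\eps e^{-\Delta_{ij}(t)}/z_{ij}$, where $z_{ij}=1+O(A\eps)$. The function $\Delta_{ij}$ is continuous and nondecreasing, and $\Delta_{ij}(-A)=0$. Moreover,
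\[
P_{ij}(t)+P_{ji}(t)\le\Delta_{ij}(t)\le(1+o(1))\big(P_{ij}(t)+P_{ji}(t)\big),
\]
where
\[
P_{ij}(t)=\eps\sum_{k\ne i,j:\ jk\text{ long}}\big(t+y_{ik}-g^i_{jk}\big)_+.
\]
\end{lemma}

\begin{proof}
Raising $y_{ij}$ from $-A$ to $t$ increases $g_{jk}$ by $(t+y_{ik}-g^i_{jk})_+$. It changes $g_{ik}$ in the symmetric way and leaves all other gaps unchanged. Let $e^{-\Delta_{ij}(t)}$ be the resulting factor in $\prod_{f\ne ij,\ f\text{ long}}(1-\eps'g_f)$. The bounds on $\Delta_{ij}$ follow from $0\le g_f\le2A$. The normalising constant is
\[
z_{ij}=(1-A\eps)(1-\eps'g_{ij})+\eps\int_{-A}^Ae^{-\Delta_{ij}}=1+O(A\eps).\qedhere
\]
\end{proof}

In particular, the conditional density never exceeds $(1+o(1))\eps$. Exposing edges one at a time gives the following domination property.
\begin{itemize}
\item[(D)] Let $F\subset E$, and let $I\subset(-A,A]$ be an interval. Given $\bar y$ outside $F$, the number of $e\in F$ with $y_e\in I$ is stochastically dominated by a binomial variable with parameters $|F|$ and $(1+o(1))\eps|I|$.
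\end{itemize}

Let $\mathcal E_0$ be the event that every vertex lies on at most $3A\sqrt n$ short edges. By (D) and the Chernoff bound, $\p[\mathcal E_0]\ge1-e^{-\sqrt n}$. We always have $w\ge e^{-G-O(A^2n)}$. On $\mathcal E_0$, the short edges contribute at most $3A^2n$ to $G$, so
\begin{equation}\label{eq:wG}
w\le e^{-G+3A^2n}\qquad\text{on }\mathcal E_0.
\end{equation}
Together with Theorem~\ref{thm:int}, these bounds give
\begin{equation}\label{eq:boxvol}
\ln\vol\,\M_n(A)=\tfrac12\Phi_A(1)\,n^{3/2}+\tO(n^{5/4}).
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rig}
We have $\p[y_e>t]\le K\eps e^{-\gamma t}$ for all $t\ge0$. Moreover,
\[
0\le\ln\vol(\M_n)-\ln\vol\,\M_n(A)\le n^{-9}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the mean gap is bounded.} We weight the polytope by $e^{G/4}$. Use \eqref{eq:wG}, the bound $\vol\,\M_n(A)\ge1$, and Theorem~\ref{thm:int} with $\Phi_A(\frac34)\le2\sqrt{\ln3}$. These give
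\[
\E\big[\one_{\mathcal E_0}e^{G/4}\big]\le e^{3A^2n}Z(\tfrac34)\le e^{2n^{3/2}}.
\]
Hence $\p[G>12n^{3/2}]\le2e^{-\sqrt n}$. Since $G\le2A\eps N$, symmetry among the edges gives $\E g_e\le30$.

\emph{Step 2: the density is small at a bounded depth.} Let $r(y)$ be the density of $d_e$ at the point $1-\eps y$, so that $y_e$ has density $\eps r$. By Theorem~\ref{thm:BM}, $r$ is log-concave. By Lemma~\ref{lem:cond}, $r$ is continuous and nonincreasing on $(-A,A]$, and its limit at $-A$ is $1+o(1)$.

Fix a constant $t>0$, and let $b=\int_t^{t+1}r$. Let $\Xi$ be the number of $k$ with $y_{1k},y_{2k}\in[t,t+1]$. Let $D$ be the number of edges at a given vertex with depth in $[t,t+1]$. By symmetry and the inequality $\E D^2\ge(\E D)^2$,
\[
\E\Xi=\frac{\E[D(D-1)]}{n-1}\ge b^2-o(1).
\]
By (D), $\E[\Xi(\Xi-1)]\le2\E\Xi$. The Cauchy--Schwarz inequality then gives $\p[\Xi>0]\ge\E\Xi/3$. But $\Xi>0$ forces $g_{12}\ge2t$, so Step 1 yields
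\[
r(t+1)^2\le b^2\le45/t+o(1).
\]
Hence $r(t_0)\le1/100$ for some absolute constant $t_0>0$.

\emph{Step 3: the density is large at a bounded height.} Let $h\in[0,A)$ be the smallest number with $r(-h)\ge1/2$. By log-concavity,
\begin{equation}\label{eq:tail}
r(y)\le\tfrac1{100}\,e^{-(y-t_0)/(t_0+h)}\qquad(y\ge t_0).
\end{equation}
Subadditivity of entropy gives $N\ent(d_e)\ge\ln\vol\,\M_n(A)\ge0$. Also $\ent(d_e)=\eps\int_J\eta(r)-1$, and $\eta\le1$. Therefore
\[
\int_0^A\eta(r)\ge\int_{-\sqrt n}^0(1-\eta(r))\ge h\big(1-\eta(\tfrac12)\big)\ge0.15\,h.
\]
On the other hand, $\eta$ is increasing on $[0,1]$, so \eqref{eq:tail} gives
\[
\int_0^A\eta(r)\le t_0+(t_0+h)\frac{2+\ln100}{100}\le t_0+0.07\,(t_0+h).
\]
Thus $h\le14t_0$, and \eqref{eq:tail} proves the first assertion.

\emph{Step 4: leaving the box.} By Theorem~\ref{thm:BM}, the function $v(a)=\ln\vol\,\M_n(a)$ is concave. The first assertion and $A\ge\ln^2n$ give
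\[
v(A)-v(A/2)=-\ln\p\big[\max_ey_e\le A/2\big]\le n^{-10}.
\]
By concavity, $v(\sqrt n)-v(A)\le(2\sqrt n/A)\,n^{-10}\le n^{-9}$.
\end{proof}

\noindent{\bf Theorem~\ref{thm:vol} (restated).} {\it We have $\ln\vol(\M_n)=c_\star n^{3/2}+\tO(n^{5/4})$.}

\begin{proof}
Put $A_n=\ln^2n$. By \eqref{eq:boxvol} and Lemma~\ref{lem:rig},
\[
\ln\vol(\M_n)=\tfrac12\Phi_A(1)\,n^{3/2}+\tO(n^{5/4})
\]
holds both for $A=A_n$ and for $A=4A_n=A_{n^2}$. Hence $\Phi_{A_{n^2}}(1)-\Phi_{A_n}(1)=\tO(n^{-1/4})$. Summing this along $n,n^2,n^4,\dots$ gives $2c_\star-\Phi_{A_n}(1)=\tO(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
We use the rounding argument of \cite{KMPS}. Rounding up almost any point of $\frac M2\M_n$ gives a metric with distances in $\{1,\dots,M\}$. Conversely, for such metrics $d$, the cubes $d+[1,2)^E$ are disjoint and lie in $\frac{M+2}2\M_n$. The count is therefore between $(M/2)^N\vol(\M_n)$ and $(M/2+1)^N\vol(\M_n)$. The ratio of these bounds is $e^{o(n^{3/2})}$.
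\end{proof}

\section{Bounds on the minimum distance}\label{sec:min}

In this section,
\[
A=\ln^2n,\qquad B=(\ln n)^{1/4},\qquad s=(\ln n)^{3/8},
\]
so that $\ln A\ll B\ll s\ll\sqrt{\ln n}$. All terms $o(1)$ are deterministic and uniform in the other parameters. For a vertex $i$, define the measure
\[
\nu_i=\eps\sum_{k:\ ik\text{ short}}\delta_{y_{ik}}.
\]
Lemma~\ref{lem:rig} concerns a typical edge. We now need estimates that hold at every vertex.

\begin{lemma}\label{lem:star}
With $\p$-probability $1-o(1)$, the following hold for all $i$.
\begin{enumerate}
\item[(a)] $\nu_i(I)\le(1+o(1))(|I|+2)$ for every interval $I$.
\item[(b)] $\nu_i([-u,0])\ge(1-o(1))u$ for $s/2\le u\le A/2$.
\item[(c)] $\int_{y>s}y^2\,d\nu_i\le40B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (D) and the Chernoff bound, applied to unit intervals.

Let $\delta=e^{-\gamma B/2}$, with $\gamma$ as in Lemma~\ref{lem:rig}. Then $\delta=n^{-o(1)}$, and $\delta$ is smaller than every fixed negative power of $A$. By Lemma~\ref{lem:rig} and Markov's inequality, with probability $1-o(1)$ the event $\mathcal E_0$ holds and at most $\delta n^{3/2}$ edges have depth greater than $B$.

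Fix $i$, and condition on $\bar y_f$ for all edges $f$ not containing $i$. Assume that these edges satisfy the two bounds just stated. It suffices to prove (b) and (c) for $i$ with conditional probability $1-o(1/n)$. Put
\[
\Pi=\eps^2\sum_{km\text{ long},\ k,m\ne i}\big(y_{ik}+y_{im}-g^i_{km}\big)_+.
\]

\emph{Step 1: a lower bound on $\Pi$.} Call an edge $km$ not containing $i$ \emph{bad} if it is short or if $g^i_{km}>2B$. A path of depth greater than $2B$ consists of two short edges, one of which is deeper than $B$. So there are at most $\delta_1^2n^2$ bad edges, where $\delta_1^2=7A\delta$.

Call a vertex \emph{heavy} if it lies on more than $\delta_1n$ bad edges. There are at most $2\delta_1n$ heavy vertices. Let $S$ be the set of $k$ for which $ik$ is short. By (D) and the Chernoff bound, the following hold with probability $1-o(1/n)$:
\begin{itemize}
\item $|S|\le3A\sqrt n$;
\item $S$ contains at most $6A\delta_1\sqrt n$ heavy vertices;
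\item every vertex that is not heavy is joined to $S$ by at most $3A\delta_1\sqrt n$ bad edges.
\end{itemize}
Then $S$ spans at most $27A^2\delta_1n$ bad edges. Discarding these edges and the diagonal terms gives
\begin{equation}\label{eq:Pi}
\Pi\ge\frac12\iint(y+y'-2B)_+\,d\nu_i(y)\,d\nu_i(y')-o(1).
\end{equation}

\emph{Step 2: an exponential moment.} By \eqref{eq:w}, the conditional law of $(\bar y_{ik})_{k\ne i}$ is proportional to $W\,d\omega^{\otimes(n-1)}$, where
\[
W=\prod_{ik\text{ long}}(1-\eps'g_{ik})\prod_{km\text{ long},\ k,m\ne i}\frac{1-\eps'g_{km}}{1-\eps'g^i_{km}}\ \le\ e^{-\sqrt n\,\Pi}.
\]
To bound the normalising constant from below, restrict to the set where $\bar y_{ik}\le-B$ for all $k$. This set has measure $(1-B\eps)^{n-1}$. On it, the second product equals $1$, and
\[
g_{ik}\le A\cdot\#\{m:\ im\text{ short},\ y_{mk}>B\}.
\]
Under the normalised restriction of $\omega$, each edge $im$ is short with probability at most $2A\eps$. The mean of $\sum_kg_{ik}$ is therefore at most $4A^2\delta n$. Since $\ln W\ge-2\eps\sum_kg_{ik}$ on this set, Jensen's inequality gives
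\[
\int W\,d\omega^{\otimes(n-1)}\ge e^{-2B\sqrt n}.
\]
Hence, for any function $\psi\le0$ on $(-A,A]$, the conditional mean of $\exp\big(\sqrt n(\Pi+\int\psi\,d\nu_i)\big)$ is at most
\[
e^{2B\sqrt n}\Big(1+\eps\Big(\int_{-A}^Ae^\psi-A\Big)\Big)^{n-1}.
\]
By Markov's inequality, with probability at least $1-e^{-\sqrt n}$,
\begin{equation}\label{eq:psi}
\Pi+\int\psi\,d\nu_i\le3B+\int_{-A}^Ae^\psi-A.
\end{equation}

\emph{Step 3: choosing $\psi$.} Let $Q=\nu_i((2B,A])$ and $\psi_0=-(\ln A)\one_{(2B,A]}$. Then \eqref{eq:Pi} and \eqref{eq:psi} give
\[
BQ^2-o(1)\le\Pi\le6B+Q\ln A.
\]
Therefore $Q\le3$ and $\Pi\le7B$.

Next, for each integer $1\le u\le A/2$, take $\psi=\psi_0-\theta\one_{[-u,0]}$ with $\theta=\sqrt{B/u}$. Since $\Pi\ge0$, inequality \eqref{eq:psi} gives
\[
\theta\,\nu_i([-u,0])\ge u(1-e^{-\theta})-7B.
\]
Thus $\nu_i([-u,0])\ge u-8\sqrt{uB}$, which proves (b).

Finally, in \eqref{eq:Pi} keep only the pairs with $y>s$ and $y'\in[-y/2,0]$, together with their mirror images. By (b),
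\[
7B\ge\Pi\ge\frac15\int_{y>s}y^2\,d\nu_i-o(1),
\]
which proves (c).
\end{proof}

\noindent{\bf Theorem~\ref{thm:min} (restated).} {\it For $d$ uniform in $\M_n$, we have $\max_ey_e/\sqrt{\ln n}\to\sqrt{3/2}$ in probability.}

\begin{proof}
By Lemma~\ref{lem:rig}, we may work under $\p$. Let $t=\sqrt{\alpha\ln n}$ for a fixed $\alpha>0$. We first show that, with probability $1-o(1)$,
\begin{equation}\label{eq:Delta}
(1-o(1))t^2\le\Delta_e(t)\le\Delta_e(t+1)\le(1+o(1))t^2\qquad\text{for all }e.
\end{equation}
By Lemma~\ref{lem:cond}, it suffices to prove the corresponding bounds for $P_{ij}$, with $t^2/2$ in place of $t^2$. We work on the intersection of $\mathcal E_0$ with the event of Lemma~\ref{lem:star}.

For the upper bound, use (a) for depths at most $s$ and (c) for greater depths. This gives
\[
P_{ij}(t+1)\le\int(t+1+y)_+\,d\nu_i\le(1+o(1))\,t^2/2.
\]

For the lower bound, we count the vertices $k$ with $g_{jk}>2s$. Each arises from a path $j,m,k$ whose deeper edge has depth $y>s$ and whose other edge has depth $y'\in(-y,y]$. By (a) and (c), the number of such paths whose deeper edge is $jm$ is at most
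\[
3n\int_{y>s}y\,d\nu_j=O(nB/s).
\]
Again by (a) and (c), the number whose deeper edge is $mk$ is at most
\[
40Bn\int\max(s,|y'|)^{-2}\,d\nu_j(y')=O(nB/s).
\]
Hence the set
\[
S_{ij}=\{k\ne i,j:\ jk\text{ is short or }g^i_{jk}>2s\}
\]
has size $O(nB/s)$. This set is determined by the edges not containing $i$. So (D) and the Chernoff bound show that, outside an event of probability $o(1)$, for all $i,j$ only $o(t\sqrt n)$ vertices $k\in S_{ij}$ have $y_{ik}\in[-t,0]$. Discarding them and using (b), we get
\begin{align*}
P_{ij}(t)&\ge\int_{[-t,0]}(t-2s+y)_+\,d\nu_i-o(t^2)\\
&=\int_0^{t-2s}\nu_i([-u,0])\,du-o(t^2)\ \ge\ (1-o(1))\,\frac{t^2}2.
\end{align*}
This proves \eqref{eq:Delta}.

Suppose that $\alpha>3/2$. The function $\Delta_e$ is nondecreasing and does not depend on $y_e$. By Lemma~\ref{lem:cond}, the probability that \eqref{eq:Delta} holds and some edge has depth greater than $t$ is at most
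\[
2NA\eps\,e^{-(1-o(1))t^2}=n^{3/2-\alpha+o(1)}\to0.
\]

Suppose that $\alpha<3/2$. Let $\mathcal H$ be the event that \eqref{eq:Delta} holds and all depths are less than $t$. The events $\{y_e\ge t\text{ and }y_f<t\text{ for all }f\ne e\}$ are disjoint for different $e$. Conditioning on the edges other than $e$ and applying Lemma~\ref{lem:cond} gives
\[
1\ge\sum_e\E\Big[\one\{y_f<t\text{ for all }f\ne e\}\ \frac{\eps\,e^{-\Delta_e(t+1)}}{z_e}\Big]\ge\p[\mathcal H]\;n^{3/2-\alpha-o(1)}.
\]
Hence $\p[\mathcal H]\to0$, and some edge has depth at least $t$ with probability tending to $1$.
\end{proof}

\section{Estimating the constant}\label{sec:const}

Lemma~\ref{lem:var} with $\kappa=1$ gives $c_\star\le\sqrt{\ln2}<0.84$.

For a lower bound, take $\rho(y)=\min(1,e^{-y/b})$. Cutting this function off at depth $A$ does not increase $\cG$, and changes $\cS$ by an amount that tends to $0$ as $A\to\infty$. It may therefore be used as a trial profile. Direct integration gives
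\[
\cS(\rho)=2b,\qquad\Lambda(t)=(3b^2+bt)\,e^{-t/b}.
\]
From $1-e^{-x}\le x-x^2/2+x^3/6$ we get
\[
\cG(\rho)\le4b^3-\tfrac{25}8b^5+\tfrac{172}{81}b^7.
\]
At $b=1/2$ the right side is less than $0.419$. Hence $c_\star>0.29$.

\subsection{Remarks}

The constant $1/6$ of \cite{KMPS} can be recovered from our formula. Restrict to the step profiles $\one_{y<a}$ and replace $1-e^{-\Lambda}$ by $\Lambda$. The resulting value $\frac12(a-\frac43a^3)$ is largest at $a=\frac12$, where it equals $\frac16$.

The proof of Theorem~\ref{thm:int} uses only equation \eqref{eq:EL} to show that $2n^{-3/2}\ln Z(\kappa)$ converges to $\cS(\rho)-\kappa\cG(\rho)$ for fixed $A$. Every solution of \eqref{eq:EL} is therefore a global maximiser, so $\Phi_A(1)$ can be computed from any one of them. We do not know a closed form for $c_\star$, and we do not claim that the exponent $5/4$ in Theorem~\ref{thm:vol} is optimal.

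\begin{thebibliography}{9}
\bibitem{BW} J. Balogh and A. Z. Wagner, Further applications of the container method, in \emph{Recent Trends in Combinatorics}, Springer, 2016.
\bibitem{CE} D. Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, \emph{Arch. Ration. Mech. Anal.} 161 (2002).
\bibitem{GN} A. Gangopadhyay and H. Narayanan, On the randomized Horn problem and the surface tension of hives, arXiv:2410.12619.
\bibitem{Kn} H. Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} 4 (1957).
\bibitem{KMPS} G. Kozma, T. Meyerovitch, R. Peled and W. Samotij, What does a typical metric space look like?, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).
\bibitem{LMY} D. Lacker, S. Mukherjee and L. C. Yeung, Mean field approximations via log-concavity, \emph{Int. Math. Res. Not.} (2024).
\bibitem{MT} D. Mubayi and C. Terry, Discrete metric spaces: structure, enumeration, and 0-1 laws, \emph{J. Symb. Log.} 84 (2019).
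\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{Ta} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996).
\end{thebibliography}

\end{document}
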